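\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Coming up from $-\infty$ for KPZ via time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Perkowski and Villanueva Mariz that
  the KPZ equation on the torus satisfies a lower bound and a H\"older
  estimate which are uniform in the initial condition. We test the difference
  of two solutions against a weight made of one forward and one time-reversed
  solution. The noise cancels, and what is left is the differential inequality
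  $H' \leqslant -cH^2$. A primitive of the same weight is a coordinate in
  which the singular drift disappears, and this gives the H\"older estimate.
\end{abstract}

\section{Introduction}

We consider the Kardar--Parisi--Zhang (KPZ) equation
\begin{equation}\label{kpz}
  \Big(\partial_t - \frac12 \Delta\Big) h = \frac12 |\partial_x h|^2 + \xi,
  \qquad h(0) = \bar h,
\end{equation}
on the torus $\T = \R/\mathbb{Z}$, driven by a space-time white noise $\xi$.
The nonlinearity has to be renormalized, and solutions can be constructed
either through the Cole--Hopf transform~\cite{BG97} or
pathwise~\cite{Hai13,GP17}.

The a priori estimates of~\cite{GP17} involve the size of $\bar h$. Perkowski
and Villanueva Mariz~\cite{PV25} proved bounds which do not, in analogy with
coming down from infinity for the $\Phi^4_3$ model~\cite{MW17}. They write $h$
as the value function of a stochastic control problem. Their argument then
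passes through diffusions with distributional drift, a martingale
representation theorem for these, a paracontrolled Zvonkin transform and
two-sided heat kernel bounds.

Another route leads through the Green's function of the stochastic heat
equation. On the real line, its quotient by the heat kernel is continuous and
strictly positive up to the initial time~\cite{AJRS}. Periodic estimates of
this kind can be integrated against $e^{\bar h}$, and strict positivity on the
torus also underlies the synchronization results of~\cite{Ros}. The work then
lies in the estimates for the Green's function, which in~\cite{AJRS} come from
chaos expansions, multiparameter Kolmogorov bounds and lower tail bounds.

The proof below needs neither a control problem nor a Green's function for the
singular equation. Its mechanism is easiest to see for $\xi = 0$. Then
$\int_\T e^{h}$ is conserved, and we may take it to be $1$. So $h(t)$ has a
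zero, and $H = -\int_\T h \geqslant 0$ satisfies
\[
  H' = -\frac12 \int_\T |\partial_x h|^2 \leqslant -2 \|h\|_\infty^2
  \leqslant -2 H^2 .
\]
Hence $H(t) \leqslant 1/(2t)$, whatever the initial condition. For white noise
forcing $\int_\T |\partial_x h|^2$ is infinite. We show that the computation
nevertheless survives, once $h$ is replaced by a difference of two solutions
and Lebesgue measure by a suitable weight. The result is the following.

\begin{theorem*}
  For almost all realizations of $\xi$ and all $T > 0$ there are constants
  $C = C(T,\xi)$ and $C_\alpha = C_\alpha(T,\xi)$, $\alpha \in (0,\frac12)$,
  with the following property. Let $\beta > 0$, $\bar h \in \CC^\beta(\T)$,
  and let $h$ solve~\eqref{kpz} on $[0,T]$. Then for all $t \in (0,T]$ and
  $x,y \in \T$:
  \begin{enumerate}[i.]
    \item We have
    \begin{equation}\label{main1}
      \Big| h(t,x) - \log \int_\T e^{\bar h} \Big|
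      \leqslant C \Big(1 + \frac1t\Big).
    \end{equation}
    In particular, if $\bar h \geqslant 0$ on
    $[-\varepsilon,\varepsilon] \subset \T$, then
    $h(t,x) \geqslant \log \varepsilon - C(1 + \frac1t)$.

    \item For all $\alpha \in (0,\frac12)$ we have
    \begin{equation}\label{main2}
      |h(t,x) - h(t,y)| \leqslant C_\alpha |x-y|^\alpha
      + e^{C(1+1/t)} |x-y| .
    \end{equation}
    In particular,
    $|h(t,x) - h(t,0)| \leqslant (C_\alpha + e^{C(1+1/t)}) |x|^\alpha$, with a
    constant that is bounded for $t$ away from $0$.
  \end{enumerate}
\end{theorem*}

The two consequences are the main theorem of~\cite{PV25}. The null set and the
constants do not depend on $\bar h$ or $\varepsilon$. Claim~i is
Theorem~\ref{roughlower} and claim~ii is Theorem~\ref{roughmodulus}. No result
of~\cite{PV25} is used, and the only input on the singular equation is its
basic well-posedness, Theorem~\ref{wellposed}.

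The key object is the weight
\[
  \rho = \frac{e^{f+k}}{\int_\T e^{f+k}},
\]
where $f$ solves~\eqref{kpz} with $f(0) = 0$, and $k$ solves it backward in
time, with the same noise and $k(T) = 0$. This is the one-time marginal of the
directed polymer (see~\cite{AKQ14}) with both ends free. It solves the adjoint
of the equation for $e^{h-f}$. Being explicit, it is bounded above and below
for no other reason than that $f$ and $k$ are continuous. Our constant $C$
depends on $\xi$ only through these two functions, whereas the constants
of~\cite{PV25} are expressed through the enhanced noise.

The tools are classical, and our contribution is to see that they apply with
this weight. The differential inequality for the mean of the logarithm of a
solution is Nash's~\cite{Nas58}, see also~\cite{FS86}. Pairing the quotient of
two positive solutions with a dual solution is the general relative entropy
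method of~\cite{MMP04}, and is close to Evans' adjoint method~\cite{Eva10}.
Lemma~\ref{gradient} is a standard Schauder estimate. Subtracting a reference
solution and removing the drift in the manner of Zvonkin~\cite{Zvo74} are both
steps in~\cite{PV25}. The difference is that here the change of variables is a
primitive of $\rho$, so there is no auxiliary equation to solve.

\paragraph{Structure of the paper}
The rest of this section recalls the solution theory and derives the equation
for $\rho$. Section~\ref{sec:lower} proves the lower bound and
Section~\ref{sec:modulus} the H\"older estimate. In both we first treat forcing
that is smooth in space, with constants that only involve $f$ and $k$, and then
pass to the limit.

\subsection{Preliminaries and notation}

We identify $\T$ with $[-\frac12,\frac12]$, and functions on $\T$ with
$1$-periodic functions on $\R$. Integrals without a domain are over $\T$. For
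$\alpha \in (0,1)$ we write $[\,\cdot\,]_\alpha$ for the H\"older seminorm,
$\CC^\alpha$ for the H\"older space with norm
$\|\cdot\|_\infty + [\,\cdot\,]_\alpha$, and
$C_T \CC^\alpha = C([0,T];\CC^\alpha)$. A function on $[0,T] \times \T$ is
\emph{regular} if it is smooth in space, and it and all its space derivatives
are jointly continuous.

Let $W$ be regular; it stands for the time integral of the forcing. A regular
function $h$ is a \emph{forward solution}, and a regular function $k$ is a
\emph{backward solution}, if
\begin{equation}\label{fb}
  \partial_t (h - W) = \tfrac12 \Delta h + \tfrac12 |\partial_x h|^2,
  \qquad
  -\partial_t (k + W) = \tfrac12 \Delta k + \tfrac12 |\partial_x k|^2 ,
\end{equation}
respectively. There is a unique forward solution for every smooth initial
condition, because $e^{h-W}$ solves a linear parabolic equation with regular
coefficients. Moreover, $k$ is a backward solution if and only if
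$k(T - \cdot)$ is a forward solution for $W(T) - W(T - \cdot)$. These notions
are deterministic, so adaptedness plays no role.

To approximate~\eqref{kpz}, let $\chi$ be smooth, even, compactly supported and
decreasing on $\R_+$, with $\chi(0) = 1$. Let $\xi_n$ be obtained by
multiplying the $\ell$-th spatial Fourier mode of $\xi$ by $\chi(\ell/n)$, and
set
\[
  W_n(t) = \int_0^t \xi_n(s) \dd s
  - \frac t2 \sum_{\ell \in \mathbb{Z}} \chi(\ell/n)^2 .
\]
Another finite part of the renormalization constant would add a fixed multiple
of $t$ to all solutions, which does not affect the main theorem.

\begin{theorem}[\cite{BG97}; \cite{Hai13}, Section~1 and Theorem~1.1]
  \label{wellposed}
  For almost all $\xi$, equation~\eqref{kpz} has a pathwise solution $h$ on a
  maximal interval $[0,T_\star(\bar h))$ for all $\beta \in (0,\frac12)$ and
  $\bar h \in \CC^\beta$. It has the following properties.
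  \begin{enumerate}[i.]
    \item The time $T_\star$ is lower semicontinuous on $\CC^\beta$. For
    $t > 0$, the map $\bar h \mapsto h(t) \in C(\T)$ is continuous on
    $\{\bar h \in \CC^\beta : T_\star(\bar h) > t\}$.

    \item Fix a smooth $\bar h$. Then $T_\star(\bar h) = \infty$ almost surely,
    and the forward solutions $h_n$ for $W_n$ with $h_n(0) = \bar h$ converge
    to $h$ in probability in $C_T \CC^\alpha$, for all $T > 0$ and
    $\alpha \in (0,\frac12)$.
  \end{enumerate}
\end{theorem}

Part~ii is the classical Cole--Hopf approximation: $e^{h_n}$ solves the It\^o
stochastic heat equation with noise $\xi_n$, the moment estimates
of~\cite{Wal86} are uniform in $n$, and the limit is strictly
positive~\cite{Mue91}. It concerns one fixed initial condition and gives no
uniformity in $\bar h$.

We now introduce the weight. Given a regular $W$, let $f$ be the forward
solution with $f(0) = 0$ and let $k$ be the backward solution with $k(T) = 0$.
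Let $M$ be any number such that
\begin{equation}\label{defM}
  \|f\|_{C_T \CC^{1/4}} + \|k\|_{C_T \CC^{1/4}} \leqslant M ,
\end{equation}
and define
\[
  \rho = \frac{e^{f+k}}{\int e^{f+k}}, \qquad
  j = \rho\, \partial_x f - \tfrac12 \partial_x \rho, \qquad
  \LL = \tfrac12 \Delta + \partial_x f\, \partial_x .
\]
Thus $\rho(t)$ is a probability density, and
$\lambda \leqslant \rho \leqslant \lambda^{-1}$ for $\lambda = e^{-2M}$.

\begin{lemma}\label{weight}
  We have $\partial_t \rho = \partial_x j$. Consequently, if $\varphi$ and
  $\partial_t \varphi$ are regular, then
  \begin{equation}\label{duality}
    \frac{\mathrm{d}}{\mathrm{d}t} \int \rho\, \varphi
    = \int \rho\, (\partial_t - \LL) \varphi .
  \end{equation}
\end{lemma}

\begin{proof}
  Subtracting the two equations in~\eqref{fb} eliminates $W$:
  \[
    \partial_t (f+k) = \tfrac12 \Delta (f-k)
    + \tfrac12 \partial_x (f-k)\, \partial_x (f+k).
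  \]
  This says that
  $\partial_t e^{f+k} = \frac12 \partial_x (e^{f+k} \partial_x (f-k))$. Hence
  $\int e^{f+k}$ is constant in time. As $\frac12 \rho\, \partial_x (f-k) = j$,
  we get $\partial_t \rho = \partial_x j$. Finally, integration by parts gives
  $\int \varphi\, \partial_x j = - \int \rho\, \LL \varphi$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\subsection{The case of regular forcing}

Let $W$ be regular and let $h$ be any forward solution, with $h(0) = \bar h$.
Set
\[
  m = \log \int \rho(0)\, e^{\bar h}, \qquad g = h - f - m, \qquad u = e^g .
\]
The forcing cancels in $h - f$, and \eqref{fb} gives
\begin{equation}\label{gu}
  (\partial_t - \LL) g = \tfrac12 |\partial_x g|^2, \qquad
  (\partial_t - \LL) u = 0 .
\end{equation}

\begin{theorem}\label{smoothlower}
  For all $t \in (0,T]$ we have $\|g(t)\|_\infty \leqslant 1/(\lambda t)$. In
  particular,
  \begin{equation}\label{bound1}
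    \Big| h(t,x) - \log \int e^{\bar h} \Big| \leqslant 3M + \frac{e^{2M}}{t},
    \qquad x \in \T .
  \end{equation}
\end{theorem}

\begin{proof}
  By~\eqref{duality} and~\eqref{gu}, the integral $\int \rho\, e^g$ is constant
  in time, and by the choice of $m$ it equals $1$. This has two consequences.
  First, Jensen's inequality shows that $H(t) = - \int \rho(t) g(t)$ satisfies
  $0 \leqslant H \leqslant \|g\|_\infty$. Second, $g(t)$ has a zero.
  Integrating from this zero along both arcs of the circle yields
  $2 \|g\|_\infty \leqslant \int |\partial_x g|$. We use~\eqref{duality}
  and~\eqref{gu} again, and then Cauchy--Schwarz, to obtain
  \begin{equation}\label{ode}
    H' = - \frac12 \int \rho\, |\partial_x g|^2
    \leqslant - 2 \lambda \|g\|_\infty^2 \leqslant - 2 \lambda H^2 .
  \end{equation}
  Thus $H$ is nonincreasing and $(1/H)' \geqslant 2\lambda$ as long as $H > 0$.
  It follows that $H(t) \leqslant 1/(2\lambda t)$.

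  By the maximum principle for $\partial_t - \LL$, the maximum of $u$ is
  nonincreasing in time and its minimum is nondecreasing. So $\|g(t)\|_\infty$
  is nonincreasing, and integrating~\eqref{ode} over $[t/2,t]$ gives
  \[
    \lambda t\, \|g(t)\|_\infty^2
    \leqslant 2 \lambda \int_{t/2}^t \|g(s)\|_\infty^2 \dd s
    \leqslant H(t/2) \leqslant \frac{1}{\lambda t} .
  \]
  This is the first claim. The second follows since $|f| \leqslant M$ and
  $|m - \log \int e^{\bar h}| \leqslant 2M$.
\end{proof}

\subsection{The case of space-time white noise forcing}

It suffices to consider $T \in \mathbb{N}$, so we may fix $T$. Let $f_n$ and
$k_n$ be the functions $f$ and $k$ associated with $W_n$. Then $k_n(T - \cdot)$
is the forward solution started from $0$ for $W_n(T) - W_n(T - \cdot)$. This is
our approximation built from $\xi(T - \cdot)$, which is again a white noise on
$[0,T] \times \T$. Theorem~\ref{wellposed}.ii therefore applies to both $f_n$
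and $k_n$. We now write $f$ and $k$ for their limits. Almost surely they lie in
$C_T \CC^\alpha$ for all $\alpha < \frac12$, and we set
\[
  M = 1 + \|f\|_{C_T \CC^{1/4}} + \|k\|_{C_T \CC^{1/4}} .
\]

\begin{theorem}\label{roughlower}
  Almost surely, the solution of~\eqref{kpz} satisfies~\eqref{bound1} for all
  $\beta > 0$, $\bar h \in \CC^\beta$ and $t \in (0,T]$ with
  $t < T_\star(\bar h)$. If $\bar h \geqslant 0$ on
  $[-\varepsilon,\varepsilon] \subset \T$, then
  \[
    h(t,x) \geqslant \log \varepsilon - 3M - \frac{e^{2M}}{t},
    \qquad x \in \T .
  \]
\end{theorem}

\begin{proof}
  Let $D$ be the countable set of trigonometric polynomials with rational
  coefficients. By a diagonal argument there is a subsequence along which,
  almost surely, $f_n \to f$, $k_n \to k$, and $h_n \to h$ for every
  $\bar h \in D$, all in $C_T \CC^{1/4}$. Fix such a realization. For large $n$
  in the subsequence, $f_n$ and $k_n$ satisfy~\eqref{defM}, so $h_n$
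  satisfies~\eqref{bound1} by Theorem~\ref{smoothlower}. Letting
  $n \to \infty$ proves~\eqref{bound1} for all $\bar h \in D$.

  Any $\bar h \in \CC^\beta$ is a limit of elements of $D$ in $\CC^{\beta'}$
  for $0 < \beta' < \beta \wedge \frac12$. By Theorem~\ref{wellposed}.i the
  bound carries over to $\bar h$, with no further null set. For the last claim,
  note that $\int e^{\bar h} \geqslant 2 \varepsilon$.
\end{proof}

\section{Modulus of continuity}\label{sec:modulus}

We now bound the Lipschitz constant of $h - f$. The drift $\partial_x f$ in
$\LL$ has no uniform bound as a function, so we first remove it.

\subsection{The case of regular forcing}

We return to the setting of Theorem~\ref{smoothlower} and define
\[
  Z(t,x) = \int_0^x \rho(t,y) \dd y + \int_0^t j(s,0) \dd s .
\]
By Lemma~\ref{weight} we have $\partial_x Z = \rho$ and $\partial_t Z = j$. In
particular, $Z(t,\cdot)$ is a diffeomorphism of $\R$ with
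$Z(t,x+1) = Z(t,x) + 1$. We can thus define regular functions $U$ and $a$ on
$[0,T] \times \T$ by
\[
  U(t,Z(t,x)) = u(t,x), \qquad a(t,Z(t,x)) = \rho(t,x)^2 .
\]

\begin{lemma}\label{coordinates}
  With $\Lambda = e^{7M}$ we have
  \begin{equation}\label{divform}
    \partial_t U = \tfrac12 \partial_z (a\, \partial_z U), \qquad
    \Lambda^{-1} \leqslant a \leqslant \Lambda, \qquad
    \sup_{t \in [0,T]} [a(t)]_{1/4} \leqslant \Lambda .
  \end{equation}
\end{lemma}

\begin{proof}
  Evaluating $U$ and $a$ at $(t,Z(t,x))$, the chain rule gives
  \[
    \partial_t u = \partial_t U + j\, \partial_z U, \qquad
    \partial_x u = \rho\, \partial_z U, \qquad
    \Delta u = \rho^2 \partial_z^2 U + \partial_x \rho\, \partial_z U, \qquad
    \partial_z a = 2\, \partial_x \rho .
  \]
  Hence $\partial_t u = \LL u$ becomes
  \[
    \partial_t U = \tfrac12 \rho^2 \partial_z^2 U
    + \big( \tfrac12 \partial_x \rho + \rho\, \partial_x f - j \big) \partial_z U
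    = \tfrac12 a\, \partial_z^2 U + \tfrac12 \partial_z a\, \partial_z U .
  \]
  Next, $e^{-4M} \leqslant \rho^2 \leqslant e^{4M}$ and
  $[\log \rho(t)]_{1/4} \leqslant M$, so
  $[\rho(t)^2]_{1/4} \leqslant 2M e^{4M}$. The inverse of $Z(t,\cdot)$ has
  Lipschitz constant at most $e^{2M}$, and therefore
  $[a(t)]_{1/4} \leqslant 2M e^{4M} e^{M/2} \leqslant \Lambda$.
\end{proof}

The next lemma is classical (compare~\cite{Fri64}, Chapter~1). We include the
proof, by freezing the coefficient, to make clear that no modulus of continuity
of $a$ in time enters the constants.

\begin{lemma}\label{gradient}
  Let $U$ and $a$ be regular and satisfy~\eqref{divform}. There are
  $K, \tau_0 > 0$, depending only on $\Lambda$, such that for
  $0 \leqslant s < t \leqslant T$ with $t - s \leqslant \tau_0$,
  \[
    \|\partial_z U(t)\|_\infty \leqslant K (t-s)^{-1/2} \|U(s)\|_\infty .
  \]
\end{lemma}

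\begin{proof}
  After a shift in time we may take $s = 0$. The function $v = \partial_z U$
  solves $\partial_t v = \frac12 \partial_z^2 (a v)$. Fix $(t,z_0)$, and for
  $r \in [0,t)$ let $\phi(r,\cdot)$ be the Gaussian density on $\R$ with mean
  $z_0$ and variance
  \[
    \sigma(r) = \int_r^t a(r',z_0) \dd r'
    \in [\Lambda^{-1} (t-r), \Lambda (t-r)] .
  \]
  Then $\partial_r \phi = - \frac12 a(r,z_0) \partial_z^2 \phi$, so that
  \[
    \frac{\mathrm{d}}{\mathrm{d}r} \int_\R v \phi \dd z
    = \frac12 \int_\R \big( a(r,z) - a(r,z_0) \big)\, v\,
    \partial_z^2 \phi \dd z .
  \]
  We integrate this over $r \in [0,t)$. The integral $\int_\R v \phi$ tends to
  $v(t,z_0)$ as $r \to t$, and at $r = 0$ it equals
  $- \int_\R U \partial_z \phi$. By scaling, $\int_\R |\partial_z \phi|$ and
  $\int_\R |z - z_0|^{1/4} |\partial_z^2 \phi|$ are constant multiples of
  $\sigma^{-1/2}$ and $\sigma^{-7/8}$, respectively. Taking the supremum over
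  $z_0$, we find $K_1 = K_1(\Lambda)$ such that
  \[
    \|v(t)\|_\infty \leqslant K_1 t^{-1/2} \|U(0)\|_\infty
    + K_1 \int_0^t (t-r)^{-7/8} \|v(r)\|_\infty \dd r .
  \]
  Let $B = \int_0^1 (1-r)^{-7/8} r^{-1/2} \dd r$ and define $\tau_0$ by
  $K_1 B \tau_0^{1/8} = \frac12$. The supremum $N$ of
  $t^{1/2} \|v(t)\|_\infty$ over $t \leqslant \tau_0 \wedge T$ is finite because
  $U$ is regular, and the last display gives
  $N \leqslant K_1 \|U(0)\|_\infty + \frac12 N$. So the claim holds with
  $K = 2 K_1$.
\end{proof}

\begin{theorem}\label{smoothmodulus}
  There is a constant $C(M)$, depending only on $M$, such that for all
  $t \in (0,T]$,
  \begin{equation}\label{bound2}
    |(h-f)(t,x) - (h-f)(t,y)| \leqslant e^{C(M)(1 + 1/t)} |x-y|,
    \qquad x,y \in \T .
  \end{equation}
\end{theorem}

\begin{proof}
  Let $\tau = \tau_0 \wedge \frac t2$. Theorem~\ref{smoothlower} gives
  $\|U(t-\tau)\|_\infty \leqslant e^{2/(\lambda t)}$ and
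  $u(t) \geqslant e^{-1/(\lambda t)}$. By Lemmas~\ref{coordinates}
  and~\ref{gradient},
  \[
    |\partial_x (h-f)(t)| = \frac{\rho\, |\partial_z U|}{u}
    \leqslant \lambda^{-1} K \tau^{-1/2} e^{3/(\lambda t)} .
  \]
  Since $\tau^{-1/2} \leqslant (1 + \tau_0^{-1/2})\, e^{1/t}$, and $\lambda$,
  $K$, $\tau_0$ depend only on $M$, the claim follows.
\end{proof}

\subsection{The case of space-time white noise forcing}

Let $f$ and $M$ be as in Theorem~\ref{roughlower}.

\begin{theorem}\label{roughmodulus}
  Almost surely, the solution of~\eqref{kpz} satisfies~\eqref{bound2} for all
  $\beta > 0$, $\bar h \in \CC^\beta$ and $t \in (0,T]$ with
  $t < T_\star(\bar h)$. In particular, \eqref{main2} holds for all
  $\alpha \in (0,\frac12)$ with $C = C(M)$ and
  $C_\alpha = \|f\|_{C_T \CC^\alpha}$.
\end{theorem}

\begin{proof}
  We use the subsequence and the realization from the proof of
  Theorem~\ref{roughlower}. For $\bar h \in D$ and large $n$,
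  Theorem~\ref{smoothmodulus} gives~\eqref{bound2} for $h_n - f_n$. This
  inequality is preserved under pointwise limits. So it holds for $h - f$,
  first for $\bar h \in D$ and then, by Theorem~\ref{wellposed}.i, for all
  $\bar h \in \CC^\beta$. Adding
  $|f(t,x) - f(t,y)| \leqslant C_\alpha |x-y|^\alpha$ gives~\eqref{main2}.
\end{proof}

Together with Theorem~\ref{roughlower}, this proves the main theorem, with
$C = \max \{ 3M, e^{2M}, C(M) \}$.

\begin{remark}
  We did not assume that $T_\star(\bar h) = \infty$ for all $\bar h$
  simultaneously. This fact, which is due to~\cite{GP17}, follows
  from~\eqref{bound1} and~\eqref{bound2}, because the H\"older norms of $h$
  must diverge at a finite $T_\star$ (\cite{Hai13}, Section~1).
\end{remark}

\begin{remark}
  The Harnack inequality of~\cite{PV25} for $w = e^h$ can be read off
  from~\eqref{main1} alone, because $\log \int e^{\bar h}$ depends on neither
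  $t$ nor $x$. For $0 < \tau \leqslant T$ we obtain
  \[
    \sup_{[\tau,T] \times \T} w
    \leqslant e^{2C(1 + 1/\tau)} \inf_{[\tau,T] \times \T} w .
  \]
\end{remark}

\end{document}
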